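# Quark loops in Jackiw–Teitelboim gravity coupled to Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackiw–Teitelboim gravity coupled to Yang–Mills theory is known to be soluble at every genus when no matter is charged under the gauge field. We extend the solution to dynamical quark loops, which follow closed geodesics of every homotopy class and may cross themselves and each other. The gauge couplings are arbitrary. For bounded, sufficiently decaying loop weights, we show that the partition function is finite at each genus and reduce it to explicit finite-dimensional integrals. The main tool is a formula for the Weil–Petersson measure in terms of the edge lengths and crossing angles of a network of geodesics. We then show that the theory equals, to all orders in the genus expansion, a coupled matrix integral with one matrix for each representation of the gauge group. At zero gauge coupling this covers the full one-loop determinant of a charged scalar, with a cutoff on short loops.

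## 1 Introduction

A black hole close to extremality develops a long $AdS_2$ throat. The massless fields in the throat are a metric, a dilaton and gauge fields. They are governed by Jackiw–Teitelboim (JT) gravity coupled to Yang–Mills theory,

$$I=-S_0\chi-\frac12\int\!\sqrt g\,\Phi(\mathcal R+2)-i\int\!\operatorname{tr}\phi F+\frac12\int\!\sqrt g\,(\tilde e-\tilde e_\Phi\Phi)\,C+I_\partial .\tag{1.1}$$

Here $\phi$ is an adjoint scalar, and $C=-\operatorname{tr}\phi^2$ equals the Casimir $C_2(R)$ in the sector with representation $R$. The gauge group $G$ is compact and connected, and $\tilde e,\tilde e_\Phi\ge0$.

Iliesiu [1] computed the partition function of (1.1) at every genus; see also [2]. It is described by one copy of the matrix integral of pure JT gravity [3,4] for each irreducible representation. The copies are independent because nothing in (1.1) carries charge. Charged particles appear in [1] only as probes, at zero coupling, on worldlines that retract to the boundary. General homotopy classes, self-intersections and finite coupling were left open.

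Several later works address parts of this problem without a gauge field.

- Geodesics without crossings were treated at higher genus in [5,6]. Gases of disjoint simple loops were solved in [7]; see also [8].
- Jafferis, Kolchmeyer, Mukhametzhanov and Sonner [9] proposed a two-matrix model for JT gravity with a scalar. They matched the disk and the first four terms of the double-trumpet determinant, and conjectured agreement for other topologies.
- Anantharaman and Monk [10], and then Le Guilloux [11], integrated functions of the length of a non-simple geodesic over moduli space. The coordinates of [10], obtained by opening the crossings of a loop, are the closest precedent for section 3.

Finite gauge coupling brings a further difficulty. The Yang–Mills weight depends on the areas of the regions that the worldlines cut out. It is therefore not a function of their lengths and homotopy classes. Even the pattern of regions changes as the metric varies.

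In this paper we solve (1.1) in the presence of a gas of geodesic quark loops, with all crossings included. We obtain a finiteness bound (2.9), a local formula (3.3) for the Weil–Petersson measure, and the resulting matrix integral (4.7), whose potential is given by (4.3). Removing the quarks recovers the orientable solution of [1]. Taking $G$ trivial gives an all-genus matrix integral for JT gravity with matter. To our knowledge the measure formula and the duality are new, the latter even in that special case.

At zero gauge coupling, the sum over geodesics is an exact rewriting of a free field. At finite coupling, confining the worldlines to geodesics is part of the definition of our model. The reduction of the path integral to (2.5) follows the usual rules of [1,3]. All later results are derived from (2.5) without approximation.

Section 2 defines the model and proves that it is finite. Section 3 derives the measure, and section 4 the genus expansion and its matrix dual. Section 5 gives two applications, and section 6 lists what remains open.

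## 2 Preliminaries and a first example

### 2.1 The theory without quarks

Set $\lambda=1+\tilde e_\Phi C/2$ and $\omega=-\frac12\log\lambda$, and redefine

$$g_{\mu\nu}=e^{2\omega}\hat g_{\mu\nu},\qquad A=\hat A+2i\,\omega'(C)\,\phi\,{*d\Phi}.$$

The Weyl rescaling adds $-\int d\omega\wedge *d\Phi$ to the action, and the shift of $A$ cancels this term. The bulk action becomes that of pure JT gravity plus a gauge theory with energy density

$$\mathcal E_R=\frac{\tilde e\,C_2(R)}{2+\tilde e_\Phi C_2(R)}.\tag{2.1}$$

This is the combination $\tilde e\tilde C_2(R)$ of [1]. We impose boundary conditions on the hatted fields, couple the quarks to them, and drop the hats. For $\tilde e_\Phi=0$ this is minimal coupling. For $\tilde e_\Phi>0$ it is a choice of non-minimal coupling.

The dilaton integral makes the surface $\Sigma$ hyperbolic. A region $F$ of area $A$ that contains no quarks contributes [12]

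$$\sum_R(\dim R)^{\chi(F)}e^{-A\mathcal E_R}\prod_{\text{boundaries}}\chi_R(U),\tag{2.2}$$

where each holonomy $U$ is oriented as the boundary of $F$. A hyperbolic surface with geodesic boundary has area $-2\pi\chi$. The sector $R$ is therefore pure JT gravity with entropy

$$e^{S_R}=e^{S_0}\,\dim R\;e^{2\pi\mathcal E_R}.\tag{2.3}$$

The Gauss–Bonnet factor $2\pi$ is omitted in [1].

We will need that (2.2) defines a probability measure, as in the holonomy fields of [13]. For $\tilde e_\Phi=0$, the disk amplitude is the heat kernel on $G$. For $\tilde e_\Phi>0$, put $a=A\tilde e/\tilde e_\Phi$ and write

$$e^{-A\mathcal E_R}=e^{-a}\sum_{m\ge0}\frac{a^m}{m!}\left(\int_0^\infty dt\,e^{-t}e^{-t\tilde e_\Phi C_2(R)/2}\right)^m .$$

The disk amplitude is then an average of heat kernels, so it is again a probability measure on $G$.

Now divide a surface with nonempty boundary into disks, and integrate over all edge holonomies, including those on the boundary. Choose a spanning tree of the dual graph rooted outside the surface. The edges crossed by this tree can be traded for the face holonomies, so the total measure is positive and has mass one. We denote its expectation by $\langle\cdot\rangle_{YM}$.

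### 2.2 Adding quarks

Each unoriented primitive closed geodesic $\gamma$ receives a factor $1+f(\ell_\gamma,U_\gamma)$, where $\ell_\gamma$ is its length and $U_\gamma$ its holonomy. We take $f$ to be continuous on $[0,\infty)\times G$ and invariant under conjugation and inversion of $U$. We also assume

$$\|f(\ell)\|\equiv\sup_U|f(\ell,U)|\le c\,e^{-\Delta\ell},\qquad\Delta>1.\tag{2.4}$$

For a surface of genus $g$ with geodesic boundary lengths $b_j$ and boundary holonomies $h_j$, define

$$\mathcal V_{g,n}(\mathbf b;\mathbf R)=\int_{\mathcal M_{g,n}(\mathbf b)}d\mu_{WP}\,\Big\langle\prod_{j=1}^n\overline{\chi_{R_j}(h_j)}\,\prod_\gamma\big(1+f(\ell_\gamma,U_\gamma)\big)\Big\rangle_{YM}.\tag{2.5}$$

The product includes the boundary geodesics, and is defined by expanding it over finite sets of geodesics. Moduli spaces are treated as orbifolds, so their volumes $V_{g,n}$ include $V_{1,1}=(b^2+4\pi^2)/48$.

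A trumpet contains no closed geodesic other than its waist. With boundary dilaton $\Phi_b=1/2$, the connected partition function is therefore

$$Z_{\mathbf R}(\boldsymbol\beta)=\sum_g e^{S_0(2-2g-n)}\int\prod_jb_j\,db_j\,Z_{\rm tr}(\beta_j,b_j)\,\mathcal V_{g,n}(\mathbf b;\mathbf R),\qquad Z_{\rm tr}=\frac{e^{-b^2/4\beta}}{2\sqrt{\pi\beta}},\tag{2.6}$$

with the disk and cylinder terms given in section 2.4. The mixed boundary conditions of [1] follow by summing over each $R_j$ with weight $\chi_{R_j}(h_j)e^{-\beta_j\tilde e_bC_2(R_j)/2}$.

The basic example is a complex scalar of mass squared $\Delta(\Delta-1)$ in a representation $\rho$. At $\tilde e=0$ the connection is flat. Up to a local factor, the one-loop determinant is then an inverse twisted Selberg zeta function [14], which corresponds to

$$1+f(\ell,U)=\prod_{k\ge0}\big|\det\big(1-e^{-(\Delta+k)\ell}\rho(U)\big)\big|^{-2}.\tag{2.7}$$

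This weight blows up as $\ell\to0$, causing the divergence discussed in [3,9]. After any cutoff, such as $\ell\to\max(\ell,\ell_0)$, it obeys (2.4).

### 2.3 Finiteness

A closed hyperbolic surface of genus $g'$ has at most $3g'-3$ primitive closed geodesics of length $\le2\operatorname{arcsinh}1$. It has at most $(g'-1)e^{L+6}$ others of length $\le L$ [15, Theorem 4.1.6 and Lemma 6.6.4]. Apply this to the double of $\Sigma$, for which $g'-1=|\chi|$. We find

$$\#\{\gamma:\ell_\gamma\le L\}\le|\chi|\,e^{L+7},\qquad\sum_\gamma\|f(\ell_\gamma)\|\le\kappa|\chi|,\qquad\kappa=\frac{c\,e^7\Delta}{\Delta-1},\tag{2.8}$$

uniformly in the moduli and the boundary lengths. Since $\langle\cdot\rangle_{YM}$ is a probability measure, the expansion of (2.5) converges absolutely, and

$$|\mathcal V_{g,n}(\mathbf b;\mathbf R)|\le e^{\kappa|\chi|}\,V_{g,n}(\mathbf b)\prod_j\dim R_j .\tag{2.9}$$

Every term of (2.6) is thus finite. It is also an entire function of the overall scale of $f$.

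We call $f$ *truncated* if it vanishes for $\ell>L$ and contains finitely many characters. Cutting off in $\ell$ and convolving with Fejér kernels on $G$ gives truncated weights $f_N$. These obey (2.4) and converge to $f$ uniformly on compact sets. By (2.8), $\sum_\gamma\|(f-f_N)(\ell_\gamma)\|$ tends to zero uniformly in $\Sigma$. Hence $\mathcal V_{g,n}/V_{g,n}$ converges uniformly in $\mathbf b$. We derive our formulas for truncated weights. For general $f$ they hold as this limit.

### 2.4 A warm up: the disk and the double trumpet

The disk has no closed geodesic, so its amplitude remains $e^{S_R}e^{\pi^2/\beta}/(4\sqrt\pi\beta^{3/2})$. The double trumpet has exactly one. Introduce the symmetric matrix

$$f_{RR'}(b)=\int dU\,\chi_R(U^{-1})\,f(b,U)\,\chi_{R'}(U).$$

Products of class functions map to products of these matrices. Gluing two trumpets with (2.2) gives

$$Z^{\rm cyl}_{R_1R_2}=\int_0^\infty b\,db\;Z_{\rm tr}(\beta_1,b)\,Z_{\rm tr}(\beta_2,b)\,[1+f(b)]_{R_1R_2}.\tag{2.10}$$

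Different charge sectors are now correlated, so the dual matrices must interact.

## 3 The measure for crossing worldlines

### 3.1 Networks

A *network* is a finite set of primitive closed geodesics whose union is connected and contains a crossing. The union is a ribbon graph $\Gamma$. A vertex where $m_v$ branches meet has valence $2m_v$. The geodesics are the *strands* of $\Gamma$, obtained by going straight through each vertex.

Every corner is smaller than $\pi$, so each component of $\Sigma\setminus\Gamma$ has convex boundary. A simply connected component is a convex polygon. In any other component, each boundary cycle on $\Gamma$ is homotopic to a simple closed geodesic. The annulus between the two is a *crown*. The graph, its polygons and its crowns form a surface $\Sigma_\Gamma$ with geodesic boundary, and we say that the network *fills* $\Sigma_\Gamma$.

This surface is determined by the edge lengths $\ell_e$ and corner angles $\vartheta$. Identify $PSL_2(\mathbb R)$ with the frame bundle of the hyperbolic plane. Let $a(\ell)$ move a frame forward by $\ell$, and let $k(\theta)$ rotate it by $\theta$. The boundary of a face $F$ develops into a path with holonomy

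$$M_F=\prod_{\partial F}a(\ell_e)\,k(\pi-\vartheta).\tag{3.1}$$

There are two admissible cases.

- The face is a polygon if $M_F=1$ and the path is simple. We denote the simplicity condition by $\mathbf 1_{\rm disk}$.
- The face is a crown if $M_F$ is hyperbolic and the periodically continued path is embedded. We denote this by $\mathbf 1_{\rm crown}$. The path then bounds a convex region containing the axis of $M_F$. The crown is the strip between path and axis modulo $M_F$, and its waist $b_F$ is the translation length of $M_F$.

Conversely, take positive lengths, and angles for which opposite half-edges are aligned. If every face is admissible, the pieces glue to a smooth hyperbolic surface. Its strands are distinct primitive geodesics. So pairs consisting of a surface and a filling network correspond to such data, modulo $\operatorname{Aut}\Gamma$.

### 3.2 The local formula

At an ordinary crossing of angle $\theta$, set $d\nu_v=\sin\theta\,d\theta$.

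Higher vertices cannot be discarded, because multiple points can persist for all metrics [16]. For example, the simple geodesics of classes $(1,0)$, $(0,1)$ and $(2,1)$ on a one-holed torus always share a Weierstrass point.

At a vertex with $m$ branches, let branch $j$ cross branch 1 at angle $\theta_j$ and signed position $p_j$. Take $p_2=0$ and $0<\theta_2<\dots<\theta_m<\pi$, and set

$$d\nu_v=\prod_{j=2}^m\sin\theta_j\,d\theta_j\prod_{j=3}^m dp_j .\tag{3.2}$$

The half-edges carry frames $x_j=a(p_j)k(\theta_j)$ and $x_{j+m}=x_jk(\pi)$, with $x_1=1$. An edge joining half-edges with frames $x$ and $x'$ carries $M_e=x\,a(\ell_e)k(\pi)\,x'^{-1}$. We put $M_F=\prod_{\partial F}M_e$, which is conjugate to (3.1) at $p=0$.

We claim that, on the part of Teichmüller space where the geodesics form the graph $\Gamma$,

$$\boxed{\;d\mu_{WP}\prod_{\rm crowns}2\sinh\frac{b_F}2\,db_F=\prod_\gamma4\sinh^2\frac{\ell_\gamma}2\;\prod_ed\ell_e\,\prod_vd\nu_v\prod_{\rm polygons}\delta(M_F).\;}\tag{3.3}$$

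The delta function is taken with respect to the Haar measure $dM=d(\text{area})\,d(\text{angle})$. We assume there is at least one crown.

If there are higher vertices, the right side is first formed with the $p_j$ free. It is then a smooth measure on the solutions of $M_F=1$, and we restrict it to the subset $p=0$. That subset has measure zero unless the multiple points persist. This restriction is understood in all integrals below.

### 3.3 Derivation

**Haar measure.** A frame consists of an oriented geodesic $y$ and a position $t$ along it, and $dM=dy\,dt$ [17]. Relative to a reference geodesic,

$$dy=\sin\theta\,d\theta\,dp\qquad\text{or}\qquad dy=\sinh r\,dr\,dp.\tag{3.4}$$

The first form holds if $y$ crosses the reference at position $p$ and angle $\theta$. The second holds if $y$ lies at distance $r$, with $p$ the foot of the common perpendicular.

Suppose $M_1\cdots M_s$ is hyperbolic with translation length $\ell$. Let $y_i$ be the oriented axis of the cyclic product starting with $M_i$, and choose a frame $u_i$ on it. Since $M_i$ maps $y_{i+1}$ to $y_i$, we have $M_i=u_i\,a(\ell_i)\,u_{i+1}^{-1}$ with $\sum_i\ell_i=\ell$.

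Vary $u_i\to u_ie^{\eta_i}$, with $\eta_i$ in the two nilpotent directions. If $P$ generates $a(\ell)$, then

$$u_i^{-1}\,\delta M_i\,M_i^{-1}u_i=\eta_i-\operatorname{Ad}_{a(\ell_i)}\eta_{i+1}+\delta\ell_i\,P .$$

On the two nilpotent directions, $\operatorname{Ad}_{a(\ell_i)}$ multiplies by $e^{\pm\ell_i}$. The corresponding cyclic matrices have determinants $1-e^{\pm\ell}$. Therefore

$$\prod_idM_i=4\sinh^2\frac\ell2\,\prod_idy_i\,d\ell_i .\tag{3.5}$$

Changing the frames shifts the $\ell_i$ by functions of the axes, which does not affect (3.5). The case $s=1$ is Weyl's integration formula.

**The lattice measure.** Take any connected graph whose faces are disks, together with one annulus around each boundary. On holonomies of hyperbolic structures, the gauge group acts freely and properly. We can thus define

$$d\mu=\prod_edM_e\prod_{\rm disks}\delta(M_F)\Big/\prod_vdM_v .\tag{3.6}$$

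The delta functions are independent, since they can be solved one at a time along a dual tree rooted at the boundary. The relation between (3.6) and the symplectic volume is due to Witten [12]; see also [18]. We rederive it to fix the normalization.

Subdividing an edge adds one edge variable and one gauge volume. Cutting a disk off a face adds one edge variable and one delta function. Neither move changes (3.6), because $dM$ is bi-invariant. Any two graphs have a common refinement, so $d\mu$ is independent of the graph.

Choose a pants decomposition, with two loops in each pair of pants and one edge across each internal cuff. For one pair of pants, (3.4) and (3.5) give

$$\frac{dM_1\,dM_2}{dM}=16\sinh^2\frac{b_1}2\,\sinh^2\frac{b_2}2\,\sinh r\;db_1\,db_2\,dr=\prod_{i=1}^32\sinh\frac{b_i}2\,db_i .$$

The last step uses the hexagon identity

$$\cosh\tfrac{b_3}2=\sinh\tfrac{b_1}2\sinh\tfrac{b_2}2\cosh r-\cosh\tfrac{b_1}2\cosh\tfrac{b_2}2 .$$

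An edge $x$ joining cuffs with holonomies $M$ and $M'$ contributes, again by (3.5),

$$dx\,\delta(MxM'x^{-1})=\frac{\delta(b-b')\,d\tau}{4\sinh^2(b/2)},$$

where $\tau$ is the twist. Each internal cuff therefore leaves $db\,d\tau$. Wolpert's formula $d\mu_{WP}=\prod db\,d\tau$ [19] shows that $d\mu$ is the left side of (3.3).

**Changing variables.** Now evaluate (3.6) on $\Gamma$ itself. Work on the open set where all strand holonomies are hyperbolic and the axes at each vertex cross the first one. This set contains every configuration of section 3.1.

Each edge belongs to exactly one strand, so we may apply (3.5) to all strands. This produces $\prod_\gamma4\sinh^2(\ell_\gamma/2)\prod_ed\ell_e$, together with one axis for each branch at each vertex.

At a vertex, choose the frames at the points where the axes cross the first axis. By (3.4),

$$dy_1\cdots dy_m=(dy_1\,dp_2)\,d\nu_v=dM_v\,d\nu_v .$$

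Here $M_v$ is the frame on $y_1$ at its crossing with $y_2$. The gauge group at $v$ acts simply transitively on this frame, so $dM_v$ cancels the denominator of (3.6). In the gauge $M_v=1$, the edge variables are the $M_e$ of section 3.2. This proves (3.3).

### 3.4 Two checks

**The figure eight.** A figure eight in a pair of pants has two edges and three crowns. Let $\theta$ be the corner angle of its two monogons, and put $\ell=\ell_1+\ell_2$ and $c_i=\cosh(b_i/2)$. Taking traces in (3.1) gives

$$c_{1,2}=\cosh\frac{\ell_{1,2}}2\,\sin\frac\theta2,\qquad\cosh\frac\ell2=2c_1c_2+c_3 .\tag{3.7}$$

With $s=\sin(\theta/2)$, the Jacobian $|\partial(c_1,c_2,c_3)/\partial(\ell_1,\ell_2,s)|$ equals $\frac s4\sinh^2\frac\ell2$. The left side of (3.3) is then

$$64\,dc_1\,dc_2\,dc_3=4\sinh^2\tfrac\ell2\;d\ell_1\,d\ell_2\,\sin\theta\,d\theta,$$

as required.

**A network with polygons.** The geodesics $(1,0)$, $(0,1)$ and $(1,1)$ on a one-holed torus bound two congruent triangles. Call their sides $l_i$ and their angles $\theta_i$. The geodesics have lengths $2l_i$.

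The Jacobian of $M_F$ is $\sinh l_1\sinh l_2\sin\theta_3$ with respect to the angles. It is $\sin\theta_1\sin\theta_2\sinh l_3$ with respect to the sides. Use the first for one triangle and the second for the other. The right side of (3.3) becomes $8\,dz_1dz_2dz_3$, where $z_i=2\cosh l_i$.

The left side gives the same result, using the standard expressions

$$d\mu_{WP}=\frac{4\,dz_1\,dz_2}{|z_1z_2-2z_3|},\qquad 2\cosh\frac b2=z_1z_2z_3-\sum_iz_i^2+2 .$$

## 4 Higher genus partition function

### 4.1 The building blocks

We use two kinds of surface with geodesic boundary. Each has some genus $g'$ and $k\ge1$ boundaries, with $\chi=2-2g'-k<0$.

- An *empty* block contains no quarks. Its amplitude is $\delta_{R_1\cdots R_k}\,e^{\chi S_{R_1}}V_{g',k}(\mathbf b)$.
- A *filled* block is filled by a single network. Its amplitude is

$$B_{g',k}(\mathbf b;\mathbf R)=e^{\chi S_0}\int_{\mathcal M_{g',k}(\mathbf b)}d\mu_{WP}\sum_{\text{filling networks}}\Big\langle\prod_j\overline{\chi_{R_j}(h_j)}\prod_\gamma f(\ell_\gamma,U_\gamma)\Big\rangle_{YM}.\tag{4.1}$$

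Collect the filled blocks into a generating functional of variables $X_R(b)$,

$$\mathcal W[X]=\sum_{g',k}\frac1{k!}\sum_{\mathbf R}\int\prod_jb_j\,db_j\,X_{R_j}(b_j)\;B_{g',k}(\mathbf b;\mathbf R).\tag{4.2}$$

To evaluate it, let $\alpha_F=\sum(\pi-\vartheta)$ be the total exterior angle of a face. By Gauss–Bonnet, a polygon has area $\alpha_F-2\pi$ and a crown has area $\alpha_F$. Also

$$\chi(\Sigma_\Gamma)=\#\text{polygons}-\sum_v(m_v-1).$$

Apply (2.2) to each face. The factors $e^{S_0}$, $\dim R$ and $e^{2\pi\mathcal E_R}$ of a polygon combine into $e^{S_R}$. For a crown, the integral over $h_j$ selects the representation $R_j$. Inserting (3.3), we obtain

$$\boxed{\;\mathcal W[X]=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\int\prod_ed\ell_e\,dU_e\prod_ve^{-(m_v-1)S_0}d\nu_v\prod_\gamma4\sinh^2\frac{\ell_\gamma}2\,f(\ell_\gamma,U_\gamma)\prod_F\Xi_F,\;}\tag{4.3}$$

where

$$\Xi_F=\sum_R\chi_R(U_F)\,e^{-\alpha_F\mathcal E_R}\left[\mathbf 1_{\rm disk}\,e^{S_R}\,\delta(M_F)+\mathbf 1_{\rm crown}\,\frac{b_FX_R(b_F)}{2\sinh(b_F/2)}\right].\tag{4.4}$$

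The sum runs over connected ribbon graphs with even valences of at least four. Terms with no crown are dropped.

The gauge couplings enter only through $S_R$ and a factor $e^{-(\pi-\vartheta)\mathcal E_R}$ at each corner. Every network is counted exactly once. When a homotopy class changes its pattern of crossings, it passes from one graph of (4.3) to another.

For truncated $f$, only finitely many graphs contribute to each block. The number of strands is bounded by (2.8). By the collar theorem [15], a network of geodesics of length $\le L$ stays where the injectivity radius exceeds some $r(L)>0$. Cut its strands into arcs shorter than $r(L)/2$. Two such arcs cross at most once, so the number of crossings is bounded too.

The same argument shows that finitely many graphs occur at each order in $f$, across all genera. The representation sums are finite once one face label is fixed, because neighbouring labels differ by tensoring with a representation that occurs in $f$.

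### 4.2 The genus expansion

Expand (2.5) over finite sets of geodesics. The union of such a set splits into networks and isolated simple loops. We first show that these pieces do not interfere with each other.

In the universal cover of a crown, distance from the waist is convex along geodesics. A complete geodesic that enters the crown must therefore meet its polygonal side. The same is clear for a polygon. So any closed geodesic that enters the interior of $\Sigma_\Gamma$ meets $\Gamma$, and the other pieces stay outside $\Sigma_\Gamma$.

If $\Gamma'$ is another network, it follows that $\Gamma$ is disjoint from the boundary of $\Sigma_{\Gamma'}$. That boundary therefore cannot enter $\Sigma_\Gamma$. Since $\Sigma_\Gamma$ is connected, the two filled surfaces have disjoint interiors.

Let $\sigma$ consist of the isolated loops and the boundaries of all the $\Sigma_\Gamma$, omitting components of $\partial\Sigma$. It is a set of disjoint simple geodesics, and it cuts $\Sigma$ into empty and filled blocks. The original set of geodesics is equivalent to the following data:

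- the system $\sigma$;
- a choice of empty or filled for each block, with a filling network in the latter case;
- a choice of which curves of $\sigma\cup\partial\Sigma$ carry a quark.

The only constraint is that a curve of $\sigma$ with empty blocks on both sides must carry a quark. Summing over the last choice gives $f$ for such a curve and $1+f$ for every other curve.

The gauge theory factorizes along $\sigma$ as in (2.10), with no dependence on the twists. We can therefore apply Mirzakhani's integration formula [20,7]. It states that the integral of a factorized function, summed over all $\sigma$ of one topological type, is the product of the integrals over the pieces. Each curve is glued with measure $b\,db$, and one divides by the automorphisms of the dual graph.

The result is

$$e^{\chi S_0}\mathcal V_{g,n}=\sum_{\mathcal G}\frac1{|\operatorname{Aut}\mathcal G|}\sum_{\rm labels}\int\prod_{\rm edges}b\,db\;K_{RR'}(b)\prod_{\rm legs}[1+f(b_j)]_{R_jR}\prod_{\rm vertices}(\text{block}).\tag{4.5}$$

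Here $\mathcal G$ runs over connected graphs of blocks with total genus $g$ and $n$ labelled legs. The edge weight is $K=f$ if both ends are empty, and $K=1+f$ otherwise. Together with (4.3) and the known polynomials $V_{g,n}$, this determines the partition function. Dropping the filled blocks gives a gauge-theory version of the graph sum of [7].

### 4.3 Matrix integral description

For each $R$, take an independent double-scaled Hermitian matrix $H_R$ with leading density $e^{S_R}\sinh(2\pi\sqrt E)/4\pi^2$. Denote this ensemble by $\langle\cdot\rangle_0$. As in [9,21], introduce the loop operators

$$X_R(b)=\frac2b\operatorname{Tr}\cos\big(b\sqrt{H_R}\big)-(\text{disk value}).$$

They satisfy

$$\operatorname{Tr}e^{-\beta H_R}=(\text{disk})+\int b\,db\,Z_{\rm tr}(\beta,b)\,X_R(b).$$

The duality of [3,4] is the statement that

$$\langle X_{R_1}(b_1)\cdots X_{R_n}(b_n)\rangle_{0,\rm conn}=\delta_{R_1\cdots R_n}\sum_ge^{(2-2g-n)S_{R_1}}V_{g,n}(\mathbf b),\tag{4.6}$$

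with $V_{0,1}=0$ and $V_{0,2}=\delta(b_1-b_2)/b_1$.

We now show that the theory with quarks is the deformed ensemble

$$\boxed{\;\langle\mathcal O\rangle_f=\frac{\langle\mathcal O\,e^{\mathcal S}\rangle_0}{\langle e^{\mathcal S}\rangle_0},\qquad\mathcal S=\frac12\sum_{R,R'}\int b\,db\;X_R(b)\,D_{RR'}(b)\,X_{R'}(b)+\mathcal W[X],\qquad D=\frac f{1+f}.\;}\tag{4.7}$$

More precisely, at every genus and for every $n\ge1$,

$$Z_{\mathbf R}(\boldsymbol\beta)=\Big\langle\prod_{j=1}^n\operatorname{Tr}e^{-\beta_jH_{R_j}}\Big\rangle_{f,\rm conn}.\tag{4.8}$$

The matrix integral is defined by expanding in $f$ and $e^{-S_0}$. Once (4.8) is established, section 2.3 shows that the series in $f$ converges at each genus.

To derive (4.8), expand $e^{\mathcal S}$ and write every average in terms of the cumulants (4.6). This is the usual expansion of a multi-trace model [22]. The denominator removes vacuum terms. What remains is a sum over connected bipartite graphs, each divided by the order of its automorphism group.

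Nodes of the first kind are the external insertions, the vertex $D$, and the filled blocks. Nodes of the second kind are the cumulants, namely the empty blocks and the cylinder $V_{0,2}$. With the measure $b\,db$, the cylinder acts as the identity.

The nodes $D$ and $V_{0,2}$ form alternating chains between the remaining nodes, and we sum these chains first. Two empty blocks are both of the second kind, so a chain between them contains at least one $D$. Such chains sum to

$$\sum_{m\ge1}D^m=\frac D{1-D}=f .$$

A chain between any other pair of nodes may contain no $D$. Such chains sum to $\sum_{m\ge0}D^m=1+f$.

These are the edge and leg weights of (4.5). The remaining nodes are the blocks, with the same amplitudes and powers of $e^{S_0}$. A chain joining two external insertions gives (2.10). The disk is unchanged, since every interaction containing a single $X$ is of higher genus. This proves (4.8).

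The crown weight in (4.4) has a simple meaning. Apart from the subtracted disk value, it is $\operatorname{Tr}\cos(b_F\sqrt{H_R})/\sinh(b_F/2)$. This is the principal series character of $M_F$, summed over the eigenvalues of $H_R$. A crown thus carries the character of $G\times PSL_2(\mathbb R)$ in the representation $(R,\sqrt{H_R})$.

## 5 Observables

### 5.1 Self-intersecting Wilson loops

The term of (4.7) linear in $f$ represents a probe geodesic Wilson loop, summed over all homotopy classes. It holds at any coupling and any genus.

As an example, consider $\sum_\gamma\varphi(\ell_\gamma)\chi_\rho(U_\gamma)$, summed over geodesics with exactly one self-crossing. We take $\rho$ self-conjugate. Only the figure-eight graph contributes, and it has two automorphisms. Using section 3.4, the dual operator is

$$\frac{e^{-S_0}}2\sum_{R_1,R_2,R_3}\mathcal I_{R_1R_2R_3}\int\prod_{i=1}^3b_i\,db_i\,X_{R_i}(b_i)\;\varphi(\ell)\,e^{-(\pi-\theta)(\mathcal E_{R_1}+\mathcal E_{R_2})-2\theta\mathcal E_{R_3}}.\tag{5.1}$$

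The length $\ell$ is given by (3.7). Solving (3.7) for the angle gives

$$\sin^2\frac\theta2=\frac{2c_1c_2\cosh(\ell/2)-c_1^2-c_2^2}{\sinh^2(\ell/2)} .$$

The group factor is

$$\mathcal I_{R_1R_2R_3}=\int dU_1\,dU_2\;\chi_{R_1}(U_1)\,\chi_{R_2}(U_2)\,\overline{\chi_{R_3}(U_1U_2)}\;\chi_\rho(U_1U_2^{-1}).$$

For a doublet of $SU(2)$, use $\operatorname{tr}U_1U_2^{-1}=\operatorname{tr}U_1\operatorname{tr}U_2-\operatorname{tr}U_1U_2$. Then $\mathcal I$ vanishes unless $|j_1-j_3|=|j_2-j_3|=\frac12$, in which case

$$\mathcal I_{j_1j_2j_3}=\frac1{2j_3+1}-\frac{\delta_{j_1j_2}}{2j_1+1}.$$

Correlators of (5.1) at every genus follow from (4.6). The dependence on $\theta$ is an effect of finite coupling that no shift of the entropies $S_R$ can absorb.

### 5.2 The low-temperature limit

Quarks correlate the charge sectors, but the correlation disappears near the spectral edge. To see this, first take $f$ truncated.

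The waist of a crown is shorter than its polygonal side. By (2.8), the boundary lengths of a filled block are therefore bounded. Once all $b_j$ are large enough, every leg of (4.5) ends on an empty block and $f(b_j)=0$. In this region $\mathcal V_{g,n}$ is a polynomial in the $b_j^2$.

A graph with $E$ edges contributes degree at most $3g-3+n-E$. The top degree comes only from a single empty block. Hence

$$\lim_{t\to\infty}\frac{\mathcal V_{g,n}(t\mathbf b;\mathbf R)}{V_{g,n}(t\mathbf b)}=\delta_{R_1\cdots R_n}\big(\dim R_1\,e^{2\pi\mathcal E_{R_1}}\big)^{2-2g-n}.\tag{5.2}$$

The uniform convergence in section 2.3 extends (5.2) to every $f$ obeying (2.4).

The trumpets set $b_j\sim\sqrt{\beta_j}$, and (2.9) allows us to take the limit inside (2.6). At each genus, the leading behaviour as all $\beta_j$ are scaled to infinity is therefore that of independent Airy ensembles with entropies $S_R$.

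## 6 Discussion

We have extended the all-genus solution of JT gravity with Yang–Mills fields to dynamical charged loops of arbitrary topology. The independent matrices of [1] become coupled. Simple loops generate a double-trace interaction, which we summed exactly. Crossing loops generate the multi-trace potential (4.3), which is built from local rules. At any order in a truncated quark weight, finitely many of its couplings determine every genus.

The result has several limits.

- At $\tilde e>0$, the worldlines are held on geodesics. We have not included their deflection by the electric field or their transverse fluctuations, so this is not a solution of two-dimensional QCD.
- The determinant (2.7) requires a cutoff on short loops. We do not remove the divergence found in [3,9].
- The duality holds to all orders in $e^{-S_0}$. We have not constructed a non-perturbative completion, or summed (4.3) in closed form.
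- Our model contains only the Hamiltonians and is multi-trace. It does not settle the conjecture of [9], which concerns a single-trace model with a second matrix for the matter operator.

The last point suggests a next step. An extension of (3.3) to worldlines anchored on the asymptotic boundary would give the correlators of that operator at finite gauge coupling.
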